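\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vs}{v_{\rm s}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Absence of level repulsion in harmonically trapped spin-orbit coupled systems with commensurate frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study one particle in a deformed two-dimensional harmonic trap with Rashba coupling and a Zeeman field. Spacing histograms for this system have been fitted with fourth-power Wigner and Brody distributions. We treat the limit of many levels rigorously, at fixed parameters, for every rational frequency ratio $a/b\neq1$ and every Zeeman strength. An explicit fraction $w>0$ of the levels obeys a Bohr-Sommerfeld rule to all orders. For every nonzero coupling, the two-level correlation function in each parity sector is at least $w^2$ at all distances. For almost every coupling, no Wigner distribution and no repelling Brody distribution is the limit of the nearest neighbor distribution, even within one sector. If $a+b$ is odd, at least a fraction $w/2$ of all spacings vanish faster than any power of the energy, although the Zeeman field breaks time reversal. For arbitrary parameters the symmetry class is orthogonal, not symplectic or unitary.
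\end{abstract}

\maketitle

\section{Introduction}

A trapped atom whose spin is tied to its momentum by laser fields is one of the simplest systems in which integrability can be broken at will. In two dimensions, deforming the trap or the coupling removes the conserved angular momentum. One may then ask whether the levels repel like the eigenvalues of a random matrix \cite{bgs}, or remain uncorrelated as in a typical integrable system \cite{bt}.

Marchukov, Volosniev, Fedorov, Jensen and Zinner \cite{source} examined this numerically for Rashba coupling, mostly with the lowest 150 levels, at the frequency ratios $2$, $10$, $1.57$ and $2.71$. Without a Zeeman field they found the fourth-power Wigner distribution at special couplings. With a field they found a Brody distribution with parameter $0.4$. They also saw small spacings become more frequent in wider energy windows, and expected a drift towards the Poisson law. The analysis was later extended to interacting fermions \cite{interacting}. For the related model with anisotropic coupling, numerical work has shown intermediate statistics \cite{ms} and, at strong coupling, classical chaos with regular islands \cite{larson}.

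Analytical results on spacings are available for the one-mode analogue, the quantum Rabi model, where each parity sector approaches an equidistant ladder \cite{braak,rudnick,li}. Poisson pair correlation has been proved for several integrable systems, under Diophantine conditions \cite{emm,marklof,kmw} or after averaging over parameters \cite{zelditch}. We know of no theorem on the spacing statistics of the present two-mode problem. One obstacle is that its two spin branches touch at zero momentum, where the usual semiclassical treatment fails \cite{amann}.

Our purpose is to decide whether level repulsion survives as the number of levels grows at fixed parameters. We prove that it does not when the frequencies are commensurate. This includes all four ratios of Ref.~\cite{source}, although the last two served there as stand-ins for irrational numbers. Section \ref{sec:ing} defines the model and the statistics. Section \ref{sec:res} states and proves the results, and Section \ref{sec:con} summarizes them and their limitations.

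\section{Ingredients}\label{sec:ing}

\subsection{Motivation and perspective}

The Wigner densities behave as $s^\beta$ at small spacing $s$, with $\beta=1,2,4$, and the Brody density behaves as $s^\kappa$ \cite{brody}. For $\kappa>0$, all of them give probability $o(s)$ to spacings below $s$. In the Gaussian ensembles, the number of pairs closer than $s$ is likewise $O(s^{\beta+1})$ per level. A lower bound linear in $s$ therefore excludes all these laws at once.

The mechanism behind our bounds is the following. At energy $E$ the spin-orbit term has size $\sqrt E$. This is small compared with $E$ but large compared with the trap frequencies, so the spin follows the momentum except near $\mathbf p=0$. For commensurate frequencies the oscillator orbits are closed Lissajous figures, which drift slowly under the coupling. We find an island of orbits that never drift through $\mathbf p=0$, and we quantize it with an error far below the mean spacing. That regular islands should spoil level repulsion is the idea of Berry and Robnik \cite{br}, who assumed Poisson statistics for the regular levels. Here the necessary statistical properties are proved.

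\subsection{System specifications}

With $\hbar$ and the mass equal to one, the hamiltonian is
\begin{align}
H&=H_0+\alpha(\sigma_xp_y-\sigma_yp_x)+h\sigma_z,\nonumber\\
H_0&=\tfrac12\left(p_x^2+p_y^2+\omega_x^2x^2+\omega_y^2y^2\right).
\end{align}
Conjugation by $\sigma_z$ reverses $\alpha$, so we take $\alpha>0$. Let $n_x,n_y$ be the oscillator quantum numbers. The parity $\Pi=(-1)^{n_x+n_y}\sigma_z$ commutes with $H$, as noted in Ref.~\cite{interacting}. We write $H_\pm$ for the two sectors.

When $\gamma=\omega_x/\omega_y$ is rational, we choose the frequency unit so that $\omega_x=a$ and $\omega_y=b$ are coprime integers. In oscillator action-angle variables the classical momentum is
\begin{equation}
\xi=\left(\sqrt{2aI_x}\sin\theta_x,\ \sqrt{2bI_y}\sin\theta_y\right).
\end{equation}
Take integers $a',b'$ with $ba'-ab'=1$, and make the unimodular canonical change of variables
\begin{align}
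\theta_x&=at+a'\phi,& I&=aI_x+bI_y,\nonumber\\
\theta_y&=bt+b'\phi,& J&=a'I_x+b'I_y.
\end{align}
Then $H_0=I$, and $t$ is the time along an orbit. The orbit is labeled by $I$, by $\phi=b\theta_x-a\theta_y$ and by $u=aI_x/I\in[0,1]$. At fixed $I$ we have $dJ=I\,du/(ab)$.

The mean speed along the orbit is $\sqrt I\,G(u,\phi)$, where
\begin{align}
G(u,\phi)&=\frac1{2\pi}\int_0^{2\pi}\sqrt Y\,dt,\nonumber\\
Y&=2u\sin^2\theta_x+2(1-u)\sin^2\theta_y .
\end{align}
The function $G$ is continuous. It is even and $\pi$-periodic in $\phi$, because $Y$ is unchanged when both angles are reversed or either is shifted by $\pi$. For $0<u<1$, the momentum vanishes only when both $t$ and $\phi$ are multiples of $\pi$. Hence $G$ is analytic on the rectangle $0<u<1$, $0<\phi<\pi$. We define
\begin{align}
\vs&=\max_uG(u,0),\nonumber\\
w&=\frac1\pi\,\mathrm{Area}\{(u,\phi):0<\phi<\pi,\ G>\vs\}.\label{w}
\end{align}
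Thus $w$ is the fraction of orbits whose mean speed exceeds that of every orbit of the same energy that comes to rest. It depends only on $\gamma$, and Lemma \ref{lem:island} shows that it is positive.

\subsection{Statistical treatment}

For every $\eta>0$ the spin-orbit term is bounded by $\alpha|\mathbf p|\le\eta H_0+\alpha^2/(2\eta)$. Each sector contains each pair $(n_x,n_y)$ once. By the min-max principle, the number of levels of a sector below $E$ is therefore asymptotic to $E^2/(2\omega_x\omega_y)$, locally uniformly in $\alpha$.

We unfold the ordered eigenvalues $E_j$ of a sector with this law, $e_j=E_j|E_j|/(2\omega_x\omega_y)$, and define
\begin{align}
F_n(s)&=\frac1n\#\{j\le n:\ e_{j+1}-e_j<s\},\\
R_n(s_1,s_2)&=\frac1n\#\{i,j\le n:\ s_1<e_j-e_i<s_2\}.
\end{align}
For Poisson statistics these tend to $1-e^{-s}$ and, for $0\le s_1<s_2$, to $s_2-s_1$. We write $F_n^{\rm tot}$ for the spacing distribution of the full spectrum, unfolded with twice the density. The average over $\alpha$ in an interval $\Lambda$ is denoted by $\langle\cdot\rangle_\Lambda$.

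We shall work with approximate eigenstates, or quasimodes. A standard argument assigns a separate eigenvalue to each of them.

\begin{lemma}\label{lem:hall}
Let $L$ vectors in a sector satisfy $|\langle\psi_i|\psi_j\rangle-\delta_{ij}|\le\delta$ and $\|(H-\lambda_i)\psi_i\|\le\delta$, with $L\delta\le1/10$. Then there are distinct indices $j(i)$ with $|E_{j(i)}-\lambda_i|\le10L\delta$.
\end{lemma}

\emph{Proof.} Take any subset of the vectors, and project it on the eigenvalues within $10L\delta$ of the corresponding $\lambda_i$. Each vector changes by at most $1/(10L)$, so the Gram matrix remains strictly diagonally dominant. There are thus at least as many such eigenvalues as vectors in the subset. Hall's marriage theorem gives the assignment. \qed

\section{Analytical results}\label{sec:res}

\begin{theorem}\label{thm}
Let $\gamma=a/b\neq1$ with $a,b$ coprime, and let $h$ be arbitrary. The first two statements hold in each parity sector.

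(i) For every $\alpha>0$ and $0\le s_1<s_2$,
\begin{equation}
\liminf_{n\to\infty}R_n(s_1,s_2)\ge w^2(s_2-s_1).
\end{equation}

(ii) For every compact interval $\Lambda_0\subset(0,\infty)$ there is $c>0$ such that, for every subinterval $\Lambda$ of positive length and every $0<s\le1$,
\begin{equation}\label{avg}
\liminf_{n\to\infty}\langle F_n(s)\rangle_\Lambda\ge cs.
\end{equation}
For almost every $\alpha\in\Lambda_0$, moreover, $\limsup_nF_n(s)\ge cs$ for all $0<s\le1$.

(iii) If $a+b$ is odd, then for every $\alpha>0$ and every $D>0$,
\begin{equation}
\liminf_{n\to\infty}F_n^{\rm tot}(n^{-D})\ge w/2.
\end{equation}
\end{theorem}

Part (i) excludes the pair correlation of every Gaussian ensemble, with no exceptional couplings. It therefore covers the special couplings of Ref.~\cite{source}. By part (ii), for almost every coupling, any limit of $F_n$ is at least $cs$, and so is neither a Wigner law nor a Brody law with $\kappa>0$. The proofs also give both bounds for the full spectrum, with other constants, since levels that are close within a sector are close in the full spectrum.

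Part (iii) follows from Kramers degeneracy when $h=0$. For $h\ne0$ it shows that any limiting distribution of the full spectrum has an atom at zero. It is then not Wigner, not Brody and not Poisson. The ratios $2/1$, $10/1$, $157/100$ and $271/100$ all have $a+b$ odd.

Below, $c$ and $C$ denote positive constants that may change from line to line, and $X\asymp X'$ means $cX'\le X\le CX'$. We put
\begin{equation}
Q=M^2=\sqrt{2abn}.
\end{equation}
The $n$th level of a sector then has energy $Q(1+o(1))$, and the mean spacing near it is of order $1/Q$.

\subsection{Implications of symmetries}

This subsection applies to all real $\gamma>0$. The reduction is of the Fulton-Gouterman type \cite{fg}.

\begin{proposition}
Each of $H_\pm$ is a real symmetric matrix in a basis independent of $\alpha$ and $h$. Moreover $H_-(h)$ and $H_+(-h)$ have the same spectrum.
\end{proposition}

\emph{Proof.} In the sector $\pm$ use the states $i^{n_y}|n_x,n_y\rangle|\sigma_z=\varsigma\rangle$, with $\varsigma=\pm(-1)^{n_x+n_y}$. The diagonal elements are $\omega_x(n_x+\frac12)+\omega_y(n_y+\frac12)+h\varsigma$. The only others are
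\begin{align}
\langle n_x+1,n_y|H|n_x,n_y\rangle&=\alpha\varsigma\sqrt{\omega_x(n_x+1)/2},\nonumber\\
\langle n_x,n_y+1|H|n_x,n_y\rangle&=\alpha\sqrt{\omega_y(n_y+1)/2},
\end{align}
and their transposes. Time reversal anticommutes with $\Pi$ and changes the sign of $h$, which gives the second claim. \qed

At $h=0$, keeping one level from each Kramers pair thus gives exactly the spectrum of the real matrix $H_+$. This is the spectrum analyzed in Ref.~\cite{source}, and its symmetry class has $\beta=1$ rather than $\beta=4$. At $h\neq0$ the full spectrum is the union of two spectra of real matrices, so $\beta=2$ does not apply either. The surviving antiunitary symmetry is complex conjugation combined with $y\to-y$, an instance of the mechanism described in Ref.~\cite{rb}.

\subsection{An island of closed orbits}

From now on $\gamma=a/b\ne1$. Let $v_{\rm m}=\max G$, and define
\begin{equation}
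A(v)=\frac{\mathrm{Area}\{(u,\phi):0<\phi<\pi,\ G>v\}}{2\pi ab}.
\end{equation}

\begin{lemma}\label{lem:island}
We have $v_{\rm m}>\vs$. For $\vs<v<v_{\rm m}$, the level set $G=v$ in the open rectangle is a single regular closed curve. On this interval $A$ is analytic and $A'<0$. Finally, $A'(v)\to-\infty$ as $v\downarrow\vs$, so $A$ is not a polynomial.
\end{lemma}

\emph{Proof.} We use
\[
\sqrt Y=\frac1{2\sqrt\pi}\int_0^\infty\left(1-e^{-zY}\right)z^{-3/2}\,dz.
\]
Since $Y=1-u\cos2\theta_x-(1-u)\cos2\theta_y$, the time average of $e^{-zY}$ is
\begin{equation}\label{bessel}
e^{-z}\sum_{j\in\mathbb Z}\mathrm I_{jb}(zu)\,\mathrm I_{ja}\big(z(1-u)\big)\,e^{2ij\phi},
\end{equation}
where $\mathrm I_j$ is a modified Bessel function. Hartman and Watson \cite{hw} showed that for each $r>0$ there is a probability measure on $\tau>0$ under which the mean of $e^{-j^2\tau/2}$ is $\mathrm I_j(r)/\mathrm I_0(r)$ for all $j$.

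Hence Eq.~\eqref{bessel} is a positive mixture of the theta functions $\sum_je^{-j^2\tau/2}e^{2ij\phi}$. By Jacobi's product formula, each of these has a negative derivative on $0<\phi<\pi/2$. Fatou's lemma for the difference quotients gives $\partial_\phi G>0$ there, for $0<u<1$. In particular $v_{\rm m}>\vs$.

Because $Y$ is linear in $u$, the derivative $\partial_u^2G$ is the time average of $-\frac14(\partial_uY)^2Y^{-3/2}$. It is negative since $a\neq b$. The only critical point in the open rectangle is therefore the maximum, on the line $\phi=\pi/2$. On the boundary we have $G\le\vs$, since $G(0,\phi)=G(1,\phi)=G(0,0)$. The claims on the level curves, analyticity and the sign of $A'$ follow.

For the last claim, note that $G(\cdot,0)$ has a unique maximum, at an interior point. For small $\phi$, the values of $u$ with $G>\vs$ thus lie in a fixed compact part of $(0,1)$. There $|\partial_uY|\le CY$, so $|\partial_u^2G|\le C$.

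Also $|\partial_\phi^2\sqrt Y|\le C/\sqrt Y$, and $\sqrt Y$ is at least $c$ times the distance from $(t,\phi)$ to $\pi\mathbb Z^2$. This gives $|\partial_\phi^2G|\le C\log(1/\phi)$. As $G$ is $C^1$ and even in $\phi$, the function $G_*(\phi)=\max_uG(u,\phi)$ obeys
\[
0<G_*(\phi)-\vs\le C\phi^2\log(1/\phi).
\]
Where $G=v>\vs$, concavity and the bound on $\partial_u^2G$ give $(\partial_uG)^2\le C(G_*-v)$. Therefore
\[
-A'(v)=\frac1{2\pi ab}\oint\frac{|d\phi|}{|\partial_uG|}\ge c\int\frac{d\phi}{\phi\sqrt{\log(1/\phi)}},
\]
where the last integral is over small $\phi>0$ with $G_*(\phi)>v$. It diverges as $v\downarrow\vs$. \qed

We write $f$ for the inverse function of $A$. It is defined on $(0,A_{\rm s})$, where $A_{\rm s}=w/(2ab)$, and $f'<0$.

\subsection{Regular levels}

\begin{proposition}\label{prop:levels}
Fix compact intervals $\mathcal X\subset(0,A_{\rm s})$ and $\Lambda_0\subset(0,\infty)$, and numbers $0<y_0<1$ and $D>0$. For large $Q$ and $\alpha\in\Lambda_0$, each sector contains four families of quasimodes, two for each sign $\rho=\pm$, with quasi-levels
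\begin{equation}\label{levels}
\lambda=N+\rho\alpha\sqrt N f\!\left(\frac kN\right)+r\!\left(\frac NQ,\frac kQ,\alpha\right).
\end{equation}
In each family $N$ runs through one residue class modulo 2 in $[y_0Q,Q]$, and $k$ through the integers with $k/N\in\mathcal X$. The function $r$ depends on the family and on $Q$. It is smooth, and it and all its derivatives are bounded uniformly in $Q$.

Together, the four families satisfy the hypotheses of Lemma \ref{lem:hall} with $\delta=O(Q^{-D})$. If $a+b$ is odd, the quasi-levels are the same in both sectors.
\end{proposition}

By Lemma \ref{lem:hall}, each quasi-level has its own eigenvalue within $O(Q^{2-D})$. Their density at energy $E$ is $2|\mathcal X|E$, which approaches $w$ times the density of the sector as $\mathcal X$ grows.

The proof combines adiabatic decoupling \cite{lf} with quantum averaging \cite{weinstein,hs}. We also use the one-dimensional Bohr-Sommerfeld rule to all orders \cite{hr,cdv}, in the following form.

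Let a real smooth symbol, bounded with all derivatives, have a smooth family of regular closed level curves with values $\zeta$ and enclosed areas $\mathcal S_0(\zeta)$. There is a series $\mathcal S\sim\mathcal S_0+\hbar^2\mathcal S_2+\cdots$ such that each solution of $\mathcal S(\zeta)=2\pi\hbar(k+\frac12)$ is a quasi-level of the Weyl operator. Its quasimode is microlocalized on the curve and has error $O(\hbar^\infty)$. The coefficients are universal expressions in the derivatives of the symbol near the curve, and so depend smoothly on parameters.

\emph{Proof.} Put $\epsilon=1/M$. We use the Weyl calculus \cite{zworski} with Planck constant $\epsilon^2$. For operators, $O(\epsilon^j)$ means $\epsilon^j$ times an operator whose symbol is bounded with all derivatives, including those in $\alpha$, uniformly in $\epsilon$.

\emph{Step 1: angle representation.} Represent the state $(-1)^{n_x+n_y}|n_x,n_y\rangle$ by the function $\exp i[(n_x+\frac12)\theta_x+(n_y+\frac12)\theta_y]$. Weyl quantization evaluates a symbol at the mean of the initial and final actions. On states with $n_x,n_y\ge1$ we therefore have, exactly,
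\begin{equation}
\epsilon^2H=I+\epsilon\alpha\,\Op(\sigma_x\xi_y-\sigma_y\xi_x)+\epsilon^2h\sigma_z .
\end{equation}
Here $I=-i\epsilon^2\partial_t$ has eigenvalues $\epsilon^2[N+(a+b)/2]$, with $N=an_x+bn_y$.

Choose $v$ between $\vs$ and $\min f(\mathcal X)$. Let $\Omega$ be the set of $(\phi,I,J)$ with $0<\phi<\pi$, $y_0/2\le I\le2$ and $G\ge v$. It is a disk times an interval, and on it $\xi\ne0$ for all $t$.

Let $\phi$ range over $\mathbb R$. Compose $\xi$ with a smooth map of $(\phi,I,J)$ into a slightly larger set of the same kind, equal to the identity on $\Omega$ and constant far away. Now $|\xi|$ is bounded above and below everywhere. For states microlocalized over the interior of $\Omega$, this change is $O(\epsilon^\infty)$. After a cutoff in $\phi$, such states define states of the original problem.

\emph{Step 2: spin decoupling.} The unitary matrix
\[
\mathcal V=\frac1{\sqrt2}\begin{pmatrix}\chi&\chi\\1&-1\end{pmatrix},\qquad\chi=\frac{\xi_y+i\xi_x}{|\xi|},
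\]
transforms $\sigma_x\xi_y-\sigma_y\xi_x$ into $|\xi|\sigma_z$. The unitary polar part $U_0$ of $\Op(\mathcal V)$ has symbol $\mathcal V+O(\epsilon^2)$. Conjugating by it gives
\[
I+\epsilon\alpha\,\Op(|\xi|)\sigma_z+O(\epsilon^2).
\]
Suppose the off-diagonal part is $\epsilon^j\Op(X)$ with $j\ge2$. Conjugate by $\exp[i\epsilon^{j-1}\Op(S)]$, where $S=i\sigma_zX/(2\alpha|\xi|)$. Since $i\alpha|\xi|[\sigma_z,S]=-X$, the commutator with the second term cancels this part. Since $[I,\Op(S)]=O(\epsilon^2)$, all other new terms are $O(\epsilon^{j+1})$. Repeating, we make the off-diagonal part smaller than any given power of $\epsilon$.

\emph{Step 3: averaging.} Each diagonal entry is now a scalar operator $I+\rho\epsilon\alpha\Op(|\xi|)+O(\epsilon^2)$. Suppose its part with zero mean in $t$ is $\epsilon^j\Op(X)$, with $j\ge1$. Let $S$ be the solution of $\partial_tS=-X$ with zero mean, and conjugate by $\exp[i\epsilon^{j-2}\Op(S)]$.

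The identity $i[I,\Op(S)]=\epsilon^2\Op(\partial_tS)$ cancels the unwanted part. Each commutator of scalar operators gains a factor $\epsilon^2$, so the other terms of the Lie series are $O(\epsilon^{j+1})$. The series can be truncated, because unitarity bounds its Taylor remainder in norm. By Egorov's theorem the conjugation displaces states in phase space by only $O(\epsilon)$.

After finitely many steps, and up to a remainder whose norm is an arbitrarily high power of $\epsilon$, the entries are
\begin{equation}
I+\rho\epsilon\alpha\,\Op\big(\sqrt I\,G+\epsilon g_\rho\big)
\end{equation}
over $\Omega$. The symbols are independent of $t$, and $g_\rho$ is bounded with all derivatives.

\emph{Step 4: quantization.} On the mode with quantum number $N$, the operator $I$ is a number, and a one-dimensional problem in $(\phi,J)$ remains. The curve $\sqrt I\,G+\epsilon g_\rho=\zeta$ encloses the area $2\pi IA(\zeta/\sqrt I)+O(\epsilon)$. The Bohr-Sommerfeld rule, truncated at high order and inverted using $A'\ne0$, gives
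\[
\zeta=\sqrt I\,f(\epsilon^2k/I)+O(\epsilon),
\]
with a smooth remainder. The energy $\epsilon^{-2}(I+\rho\epsilon\alpha\zeta)$ has the form \eqref{levels}.

Quasimodes with different $N$ or $\rho$ are orthogonal. Those that differ only in $k$ have values of $\zeta$ at least $c\epsilon^2$ apart. By self-adjointness they are orthogonal up to an arbitrarily high power of $\epsilon$.

\emph{Step 5: parity.} Up to a phase, $(-1)^{n_x+n_y}$ shifts both $\theta_x$ and $\theta_y$ by $\pi$. It therefore shifts $\phi$ by $(b-a)\pi$.

If $a+b$ is odd, $\Pi$ maps our quasimodes $\psi$ to the disjoint strip $\pi<\phi<2\pi$. The vectors $(\psi\pm\Pi\psi)/\sqrt2$ are then almost orthonormal quasimodes in the two sectors, with the same quasi-levels. Separating even and odd $N$ gives four families.

If $a$ and $b$ are both odd, then $(-1)^{n_x+n_y}=(-1)^N$, which shifts $t$ by $\pi$. Since $\sigma_z\mathcal V(t+\pi)=-\mathcal V(t)$, we have $\Pi U_0=-U_0(-1)^N$. All later symbols are $\pi$-periodic in $t$, so the quasimodes have parity $-(-1)^N$. This gives two families in each sector. The same construction in the strip $\pi<\phi<2\pi$ gives the other two. \qed

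\subsection{Two-level correlations}

Part (i) reduces to counting lattice points near a surface. The surface has size $Q$ and the allowed distance is $Q^{-1/2}$, which is exactly where Poisson summation alone ceases to suffice. We gain the missing cancellation by applying van der Corput's method to the dual sum, as in the lattice point problem for convex bodies \cite{muller}. We write $\ee(z)=e^{2\pi iz}$.

\begin{lemma}\label{lem:lattice}
Let $\Phi$ be smooth near a point of $\mathbb R^2$ at which $\det\Phi''\ne0$, and let $\Phi_Q\to\Phi$ with all derivatives. Let $W$ be smooth with sufficiently small support around this point, $q$ smooth and nonvanishing, and $g\in C_c^\infty(\mathbb R)$. Then, with $\bm x=\bm k/Q$,
\begin{align}
\sum_{\bm k\in\mathbb Z^2}\sum_{j\in\mathbb Z}&W(\bm x)\,g\big(Mq(\bm x)[j-Q\Phi_Q(\bm x)]\big)\nonumber\\
&=M^3\left(\int\frac W{|q|}\int g+o(1)\right).
\end{align}
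This holds locally uniformly in smooth parameters.
\end{lemma}

\emph{Proof.} Poisson summation in $j$ turns the left side into $M^{-1}\sum_{l\in\mathbb Z}\Sigma_l$, where
\[
\Sigma_l=\sum_{\bm k}W_l(\bm x)\,\ee\big(-lQ\Phi_Q(\bm x)\big),\quad W_l=\frac W{|q|}\,\hat g\!\left(\frac l{Mq}\right).
\]
The term $l=0$ gives the main term. All derivatives of $W_l$ decay faster than any power of $1+|l|/M$.

For $l\ne0$, apply Poisson summation in $\bm k$, with dual variable $\bm\nu$. The integrals for which $\bm\nu/l$ lies outside a small neighborhood of $\nabla\Phi(\mathrm{supp}\,W)$ are negligible, by integration by parts. The other $O(l^2)$ integrals are evaluated by stationary phase with large parameter $Q|l|$. This gives
\begin{equation}\label{dual}
\Sigma_l=\frac Q{|l|}\sum_{\bm\nu}\tilde W_l(\bm\nu/l)\,\ee\big(-Ql\,\Phi_Q^*(\bm\nu/l)\big)+O(1).
\end{equation}
Here $\Phi^*(\bm\nu)$ is the critical value of $\Phi(\bm x)-\bm\nu\cdot\bm x$. The amplitude $\tilde W_l$ is smooth and compactly supported, and both it and the error decay rapidly in $|l|/M$.

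Thus $|\Sigma_l|\le CQ|l|(1+|l|/M)^{-3}$. The ranges $0<|l|\le\eta M$ and $|l|\ge M/\eta$ contribute $O(\eta M^3)$ to the total.

With a smooth cutoff, the remaining range contributes, up to $O(1)$, a sum over $(l,\bm\nu)\in\mathbb Z^3$. Its amplitude is a smooth compactly supported function of $(l,\bm\nu)/M$. Its phase is $-M^3\mathcal G_Q(l/M,\bm\nu/M)$, where $\mathcal G_Q$ converges to $\mathcal G(l,\bm\nu)=l\,\Phi^*(\bm\nu/l)$.

The Hessian of $\mathcal G$ is nowhere zero, since $(\Phi^*)''=-(\Phi'')^{-1}$, and it is homogeneous of degree $-1$. Its second radial derivative is then nonzero, so the fourth derivatives of $\mathcal G$ never vanish simultaneously. After a partition of unity, there is on each piece an integer direction along which the fourth derivative of the phase has fixed sign and size $\asymp1/M$.

For such a phase, van der Corput's test \cite{titchmarsh} bounds the exponential sum over $O(M)$ consecutive points by $O(M^{13/14})$. Partial summation along the $O(M^2)$ lattice lines gives $O_\eta(M^{3-1/14})$. Finally let $\eta\to0$. \qed

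\emph{Proof of Theorem \ref{thm}(i).} Take two of the four families, possibly equal, and levels $(N_1,k_1)$ and $(N_2,k_2)$ from them. Put
\[
y=\frac{N_1}Q,\qquad z=\frac{k_1}Q,\qquad\mu=\frac{N_1-N_2}M .
\]
To treat both signs together, let $B(V)=A(|V|)$, and let $V_1=\rho_1f(z/y)$, so that $z=yB(V_1)$.

By Eq.~\eqref{levels} and the implicit function theorem, the real value of $k_2$ for which $\lambda_2=\lambda_1$ is $Q\Phi_Q(y,z;\mu)$. Here $\Phi_Q=\Phi+O(1/M)$ with all derivatives, and
\begin{equation}
\Phi=yB(V_2),\qquad V_2=V_1+\Delta,\qquad\Delta=\frac\mu{\alpha\sqrt y}.
\end{equation}
We write $B_i=B(V_i)$, and similarly for derivatives. Whenever the unfolded difference is bounded, it equals
\begin{equation}
Mq\,(k_2-Q\Phi_Q)+O(1/M),\qquad q=\frac{\alpha\sqrt y}{ab\,B_2'}.
\end{equation}

We next check the curvature. At fixed $\mu\neq0$, the pair $(V_1,V_2)$ can replace $(y,z)$ as coordinates. Differentiation gives
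\[
\Phi_z=\frac{B_2'}{B_1'},\qquad\Phi_y=B_2-B_1\Phi_z-\frac\Delta2B_2',
\]
and hence
\begin{align}
d\Phi_y\wedge d\Phi_z&=\frac{B_2'\,\Gamma}{2(B_1')^2}\,dV_1\wedge dV_2,\nonumber\\
\Gamma&=B_1''B_2'-B_1'B_2''-\Delta B_1''B_2''.
\end{align}
The function $\Gamma(V_1,V_2)$ is analytic, and
\[
\frac{\partial\Gamma}{\partial V_2}=-B_2'''\,(B_1'+\Delta B_1'').
\]
By Lemma \ref{lem:island}, neither factor vanishes identically, for any choice of signs. So $\det\Phi''\ne0$ for almost all $(y,V_1,V_2)$.

Choose a smooth weight $0\le W\le1$ with compact support in the set where $0<y<1$, $\Delta\ne0$ and $\Gamma\ne0$. Choose $\mathcal X$ and $y_0$ in Proposition \ref{prop:levels} to accommodate this support. Let $0\le g\le1$ be smooth with compact support in $(s_1,s_2)$.

After a partition of unity, apply Lemma \ref{lem:lattice} for each value of $N_1-N_2$, and sum over these values. The restrictions of $N_1$ and $N_1-N_2$ to residue classes modulo 2 each give a factor $1/2$; for $N_1$ this follows by a linear substitution in the lemma. The weighted number of pairs is therefore
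\[
\frac{Q^2}4\int\frac W{|q|}\,dy\,dz\,d\mu\int g+o(Q^2).
\]
In the variables $x_i=B_i\in(0,A_{\rm s})$ we have
\[
\frac{dy\,dz\,d\mu}{|q|}=ab\,y\,dy\,dx_1\,dx_2 .
\]
Letting $W$ and $g$ increase to one gives the lower bound $ab\,Q^2A_{\rm s}^2(s_2-s_1)/8$, up to $o(Q^2)$.

There are 16 ordered pairs of families, and $n=Q^2/(2ab)$. The bound on $R_n$ is thus $4a^2b^2A_{\rm s}^2(s_2-s_1)=w^2(s_2-s_1)$. For large $D$, replacing quasi-levels by their eigenvalues changes the unfolded differences by $o(1)$. These eigenvalues have indices below $n$, because $y<1$ on the support of $W$. \qed

\subsection{Nearest neighbor distributions}

Part (i) does not imply part (ii), since the close pairs could all belong to a few large clusters. We exclude this by following the quasi-levels as $\alpha$ varies. Parameter averages of this kind are familiar from Refs.~\cite{zelditch,gh}. We show that many short energy intervals contain two levels with very different slopes, and that such levels must cross.

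\emph{Proof of Theorem \ref{thm}(ii).} Take one family with $\rho=+$, a fixed interval $\mathcal X$ and $Q/4\le N\le3Q/4$. It has $L\asymp Q^2$ members $\lambda_i(\alpha)$, which we define on an interval slightly larger than $\Lambda_0$. The constants $c$ and $C$ below do not depend on $\Lambda$ or $s$. By Eq.~\eqref{levels},
\begin{equation}
\partial_N\lambda=1+O(1/M),\qquad-\partial_k\lambda\asymp1/M .
\end{equation}

\emph{Step 1: close pairs.} Fix $T\ge1$. Call two distinct levels close at $\alpha_0$ if they differ there by at most $T/Q$. Put $m=N_j-N_i$. For large $Q$, closeness implies $0<|m|\le CM$ and $|k_j-k_i|\asymp M|m|$.

The difference of the two remainders $r$, and its derivative in $\alpha$, are then $O(|m|/M)$. Eq.~\eqref{levels} gives, for all $\alpha$,
\begin{equation}\label{slope}
\partial_\alpha(\lambda_j-\lambda_i)=-\frac m{\alpha_0}\big(1+O(1/M)\big).
\end{equation}
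A given pair is therefore close on a set of measure at most $CT/(Q|m|)$.

Now fix $i$ and $m$. By Eq.~\eqref{slope}, every level that is close to $\lambda_i$ somewhere in $\Lambda$ stays within $C|m||\Lambda|+T/Q$ of it throughout $\Lambda$. Since levels of equal $N$ are spaced by $\asymp1/M$, there are at most $C(M|m||\Lambda|+1)$ of them.

Sum over $i$ and over $0<|m|\le\eta M$. For fixed $\eta$ and large $Q$ we obtain
\begin{equation}\label{pairs}
\big\langle\#\{\text{close pairs with }|m|\le\eta M\}\big\rangle_\Lambda\le C\eta TQ^2,
\end{equation}
with $C$ independent of $\eta$ and $T$. Without the restriction on $m$, the bound is $CTQ^2$.

\emph{Step 2: mixed cells.} Divide $[0,Q]$ into cells of length $T/Q$, with occupation numbers $n_p$. There are at most $Q^2/T+1$ cells, and $\sum_pn_p=L$. Call a cell mixed if it contains two levels with $|m|>\eta M$.

By Eq.~\eqref{pairs}, the mean of $\sum n_p^2$ over the unmixed cells is at most $CQ^2(1+\eta T)$. By the Cauchy-Schwarz inequality, the mean number of levels in unmixed cells is at most $CQ^2(\eta+1/T)^{1/2}$. We now fix $T$ large and $\eta$ small, so that this is below $L/2$.

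The mixed cells then hold at least $L/2$ levels on average, while $\langle\sum n_p^2\rangle_\Lambda\le CQ^2$. A second use of Cauchy-Schwarz shows that the mean number of mixed cells is at least $cQ^2$. Let $\mathcal Y_i$ be the set of $\alpha\in\Lambda$ at which level $i$ has a close partner with $|m|>\eta M$. We have proved
\begin{equation}
\sum_i|\mathcal Y_i|\ge cQ^2|\Lambda|.
\end{equation}

\emph{Step 3: crossings.} Let $\mathcal Z_i$ be the set of $\alpha$ at which level $i$ has a partner within $s/Q$. If $\alpha\in\mathcal Y_i$, then by Eq.~\eqref{slope} the two levels have relative slope $\asymp M$. They cross within a distance $\tau=C/(QM)$ of $\alpha$. Around the crossing they stay within $s/Q$ of each other on an interval of length at least $cs\tau$. Hence
\[
|\mathcal Z_i\cap[\alpha-2\tau,\alpha+2\tau]|\ge cs\tau .
\]
Integration over $\alpha\in\mathcal Y_i$ gives $|\mathcal Z_i\cap\Lambda|\ge cs|\mathcal Y_i|-4\tau$. On average, therefore, at least $csQ^2$ quasi-levels have a partner within $s/Q$, once $Q$ is large.

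By Lemma \ref{lem:hall} they correspond to distinct eigenvalues below $0.8Q$, each with a neighbor within $2s/Q$. Since $ab\ge2$, the unfolded spacing is less than $s$. A spacing is adjacent to only two eigenvalues, and Eq.~\eqref{avg} follows.

Since $F_n\le1$, Fatou's lemma gives $\langle\limsup_nF_n(s)\rangle_\Lambda\ge cs$ for every $\Lambda$. Lebesgue's differentiation theorem gives $\limsup_nF_n(s)\ge cs$ for almost every $\alpha$ and all rational $s\in(0,1]$. Monotonicity extends this to all $s\in(0,1]$. \qed

Part (iii) is a peak of the kind discovered by Shnirelman \cite{shnirelman,cs}, caused by distinct tori that are exchanged by a symmetry. Here the symmetry is parity, which the Zeeman field preserves.

\emph{Proof of Theorem \ref{thm}(iii).} Use all four families with $y_0Q\le N\le(1-y_0)Q$. Given $\eta>0$, take $y_0$ small and $\mathcal X$ large enough that they have at least $(w-\eta)n$ quasi-levels. Each quasi-level has its own eigenvalue of $H_+$ and its own eigenvalue of $H_-$. These two differ by at most $d=O(Q^{2-D})$, and both are among the lowest $2n$ levels of $H$.

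Group the levels of $H$ into maximal chains with consecutive distances at most $d$. Each doublet lies in one chain, and a chain containing $p\ge1$ doublets has at least $2p-1\ge p$ spacings. So at least $(w-\eta)n$ of the first $2n$ unfolded spacings are $O(Q^{3-D})$. Both $D$ and $\eta$ are arbitrary. \qed

The theorem also has a consequence for irrational ratios. For generic $\gamma$, a repelling law cannot be approached at any prescribed rate, however slow.

\begin{corollary}\label{cor}
Put $\omega_y=1$. Fix $h$, a sector, a compact interval $\Lambda\subset(0,\infty)$ and a positive sequence $\delta_n\to0$. Let $F_*$ be a distribution function with $F_*(s)=o(s)$ as $s\downarrow0$. Then for all $\gamma$ in a dense $G_\delta$ subset of $(0,\infty)$,
\begin{equation}
\limsup_{n\to\infty}\ \delta_n^{-1}\sup_{s>0}\big[\langle F_n(s)\rangle_\Lambda-F_*(s)\big]=\infty .
\end{equation}
\end{corollary}

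\emph{Proof.} The eigenvalues are continuous in $\gamma$ and $\alpha$. By Fatou's lemma, the supremum is lower semicontinuous in $\gamma$. The set of $\gamma$ for which it exceeds $j\delta_n$ for some $n\ge j$ is therefore open. By Eq.~\eqref{avg}, after a change of frequency unit, this set contains every rational $\gamma\neq1$. Intersect over $j$ and apply Baire's theorem. \qed

\section{Conclusions}\label{sec:con}

We have determined whether levels repel in a deformed trap with Rashba coupling and commensurate frequencies. A fraction $w$ of the spectrum, given by Eq.~\eqref{w}, is regular at every nonzero coupling and Zeeman strength. These levels fill the correlation hole to a height of at least $w^2$. For almost every coupling they also exclude all Wigner and repelling Brody laws as limits of the nearest neighbor distribution.

This proves, for the frequency ratios of Ref.~\cite{source}, the loss of repulsion that was anticipated there for wide energy windows. The limit is nevertheless not Poissonian for the full spectrum in a Zeeman field, because parity doublets put weight at least $w/2$ at zero spacing. The fourth-power Wigner and Brody shapes can only describe finite windows, and the former has no basis in the symmetry class.

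Our results have clear limits. They are asymptotic, and do not assess the quality of a fit to 150 levels. We have not estimated how many levels are needed, and we expect the number to be very large for a ratio such as $157/100$. The remaining fraction $1-w$ of the spectrum is not described, so we obtain lower bounds rather than the complete limiting distribution. For irrational ratios we have only the symmetry classification and Corollary \ref{cor}. There the oscillator orbits come arbitrarily close to zero momentum, and the limiting statistics remain an open problem.

\end{document}
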